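# Contagion and Heterogeneity in Cox Point Process Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Replicated event data, such as aftershock sequences, are often analyzed with Cox processes, which attribute all clustering to a latent random intensity. The competing explanation is that events trigger further events. We determine what the law of the event times reveals about triggering in a linear Hawkes process whose random background is left unrestricted. First, no background can turn a Hawkes process into a Cox process unless its kernel is exponential. This holds for all integrable kernels, on every window, and for the ETAS model of seismology. Second, a nonzero twice continuously differentiable kernel is identified under every background if and only if it vanishes at lag zero. For the Omori kernel we construct one stationary process that is a Hawkes process for a whole interval of branching ratios. Third, for positive non-exponential kernels this ambiguity disappears when the true background rate is bounded above and below, even if competing backgrounds are unrestricted.

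**Keywords:** Branching Ratio, Cox Process, Hawkes Process, Identifiability, Omori Law.

## 1. Introduction

Event times cluster in earthquake catalogs, insurance claims, crime records and financial transactions. Clusters may reflect an unobserved environment that raises the rate of events, or they may arise because events cause other events. The distinction matters in practice, since preventing one event prevents others only in the second case.

For samples of point processes the usual model is the Cox process, which is Poisson given a latent random intensity (Wu, Müller and Zhang, 2013; Panaretos and Zemel, 2016). Gajardo and Müller (2020) made this intensity the response in a Fréchet regression (Petersen and Müller, 2019), with no parametric model for its law. One of their applications relates aftershock sequences to the magnitude of the mainshock. Seismologists explain the same sequences by triggering, through the epidemic type aftershock sequence (ETAS) model of Ogata (1988), a Hawkes process with Omori's power law as its kernel. The interpretation of such a regression therefore depends on a prior question. Once the latent intensity is unrestricted, can event times show whether events trigger one another, and how strongly?

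This is the problem of true and apparent contagion. Feller (1943) observed that both mechanisms produce negative binomial counts, and Hawkes (1971) that they can share a spectrum. Kingman (1964) characterized the renewal processes that are Cox processes. The closest work is the preprint *When is a Hawkes process a Cox process?* (2026). For the stationary Hawkes process with constant background rate and exponential kernel, it constructs a directing measure from a continuous-state branching process with immigration. We claim no novelty for the Cox property under a constant background.

Models with both mechanisms have been developed with shot-noise backgrounds (Dassios and Zhao, 2011) and log-Gaussian backgrounds (Mohler, 2013; Miscouridou et al., 2022). Filimonov and Sornette (2015) showed that a misspecified background distorts the estimated branching ratio. Recent identification results take the background to be deterministic (Miscouridou and Sulem, 2026) or give it a factor structure (Jung and Lee, 2026). Such results do not decide whether some other background could reproduce the data with less triggering, or with none.

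This paper treats arbitrary random backgrounds and makes three contributions. (1) A non-exponential kernel can never be absorbed into the background. (2) The strength of a smooth kernel can be partly absorbed, for a suitable background, exactly when the kernel is positive at lag zero. In particular, the branching ratio under the Omori law is not identified. (3) For positive non-exponential kernels, a true background rate bounded above and below restores identification against all competing backgrounds.

## 2. The class of models

Fix $0<T<\infty$. A *kernel* is an integrable function $\phi:(0,T)\to[0,\infty)$, extended by zero, and $\Phi(t)=\int_0^t\phi$. A *background* is an almost surely finite random measure $M$ on $[0,T]$.

Given $M$, background events form a Poisson process with mean measure $M$. Every event, at time $t$ say, receives an independent copy of a productivity $\kappa$. It then triggers a Poisson process of further events with intensity $\kappa\phi(\cdot-t)$ (Hawkes and Oakes, 1974). Only the event times $t_i\in[0,T]$ are observed. They form the point process $N$, whose law we denote by $\mathcal H(M,\phi)$. The Cox laws are the laws $\mathcal H(\Lambda,0)$.

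We require the following conditions.

- **(H1)** $\mathbb P(M[0,\epsilon]>0)>0$ for every $\epsilon>0$.
- **(H2)** $\mathbb E\kappa<\infty$ and $\operatorname{ess\,inf}\kappa=1$.

Condition (H1) says that events can occur from the start of the window, so it is a property of the law of $N$. In (H2), any positive lower endpoint can be normalized to one by rescaling $\phi$. The condition covers the ordinary Hawkes process, where $\kappa\equiv1$, and the Pareto productivities of the ETAS model. The background may have atoms, arbitrary dependence and no moments.

A stationary model on $\mathbb R$ has a stationary background with finite positive mean rate and branching ratio $\mathbb E\kappa\int_0^\infty\phi<1$. Its restriction to $[0,T]$ is of the form above and satisfies (H1), with the terms $\kappa_i\phi(\cdot-t_i)$, $t_i<0$, added to the background.

## 3. Framework for Identification

### 3.1 Preliminaries

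Write $\langle f,M\rangle=\int f\,dM$, $|M|=M[0,T]$ and $\|f\|=\sup|f|$, and define

$$Kw(t)=\int_t^T\phi(x-t)w(x)\,dx,\qquad \ell(y)=\mathbb Ee^{-\kappa y}.$$

If $w$ is bounded, then $Kw$ is continuous. In the norm $\sup_t e^{\lambda t}|w(t)|$, the operator $K$ has norm at most $\int e^{-\lambda t}\phi(t)\,dt$, which is small for large $\lambda$. We use this fact to solve the Volterra equations below by contraction.

For measurable $h$ with values in $[0,1]$, the branching construction gives

$$\mathbb E\prod_i h(t_i)=\mathbb Ee^{-\langle w,M\rangle},\qquad w=1-h\,\ell(Kw).\tag{1}$$

The equation has one solution with values in $[0,1]$. When $\kappa\equiv1$ it has no other bounded solution.

### 3.2 A Transform Determined by the Event Times

Let $0<s<T$ and let $I\subset[0,s]$ be an interval. Let $g,\theta\ge0$ be bounded, with $g=0$ off $I$ and $\theta=0$ off $(s,T]$. There is a unique bounded $v\ge0$ with

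$$\theta=\theta[v]:=\frac{v}{\ell(K(1+v))}.$$

With $w=(1+v)1_{(s,T]}$, define for $k\ge0$

$$S_k(g,\theta)=k!\,\mathbb E\Big[1\{N[0,s]=k\}\,e^{-\langle w,M\rangle}\prod_{t_i\le s}g(t_i)e^{-\kappa_iKw(t_i)}\Big].\tag{2}$$

**Lemma 1.** *Under (H2), $S_k(g,\theta)$ depends only on the law of $N$. In particular, if this law is $\mathcal H(\Lambda,0)$, then*

$$S_k(g,\theta)=\mathbb E\big[\langle g,\Lambda\rangle^k e^{-\langle1+\theta,\Lambda\rangle}\big].\tag{3}$$

Comparing two representations of $S_k$ is useful because triggering contributes to (2) once for each of the $k$ early events. The factor $e^{-\langle w,M\rangle}$ appears only once. For large $k$, the unknown background therefore becomes negligible on the exponential scale.

## 4. Identification Results

### 4.1 Presence of Triggering

**Theorem 1.** *Suppose that (H1) and (H2) hold. If $\mathcal H(M,\phi)$ is a Cox law, then $\phi(t)=ae^{-bt}$ almost everywhere on $(0,T)$, for some $a\ge0$ and $b\in\mathbb R$.*

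No regularity of $\phi$ is assumed. The theorem rules out Omori kernels, mixtures of distinct exponentials, histogram kernels and kernels that are singular at zero, whatever the background.

The proof uses two features of (3). Monotonicity in $\theta$ forces $\phi$ to satisfy the domination principle of potential theory, which yields balayage measures in the classical way (Berg and Forst, 1975). The Cauchy–Schwarz inequality, applied to rapidly oscillating random $\theta$, then forces these measures to be point masses. This is the lack of memory of the exponential function.

Together with the known representation for exponential kernels, the theorem gives an exact criterion.

**Corollary 1.** *Let $\kappa\equiv1$ and $0<\int_0^\infty\phi<1$. Some stationary background makes the stationary Hawkes process with kernel $\phi$ a Cox process if and only if $\phi$ is exponential.*

### 4.2 Strength of Triggering

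In Sections 4.2 and 4.3 we take $\kappa\equiv1$ and kernels that are continuous on $[0,T]$. The *identified set* $\operatorname{Id}(M,\phi)$ consists of all such kernels $\tilde\phi$ for which $\mathcal H(\tilde M,\tilde\phi)=\mathcal H(M,\phi)$ for some background $\tilde M$. A preliminary step reduces the problem to one scale factor.

**Proposition 1.** *Suppose that (H1) holds and $\phi\not\equiv0$. Then $\operatorname{Id}(M,\phi)\subset\{c\phi:c\ge0\}$. If $\phi(0)=0$, then $\operatorname{Id}(M,\phi)=\{\phi\}$.*

For non-exponential kernels Theorem 1 excludes $c=0$, and one might expect every $c\ne1$ to be excluded as well. This is false.

**Theorem 2.** *(i) Let $\phi\in C^2[0,T]$ with $\phi(0)>0$. There are $p_0>0$ and a background $M$ satisfying (H1) such that*

$$\{c\phi:|c-1|\le p_0\}\subset\operatorname{Id}(M,\phi).$$

*(ii) Let $\phi\not\equiv0$ be completely monotone on $(0,\infty)$, with $\phi(0+)$ and $\phi'(0+)$ finite and $\int_0^\infty\phi<1$. There are $p_0>0$ and a point process on $\mathbb R$ which, for every $c$ with $|c-1|\le p_0$, is a stationary Hawkes process with kernel $c\phi$ and a stationary ergodic background.*

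Formally, a change from $\phi$ to $c\phi$ can be offset by adding a branching population to the background. In general this population has some negative weights. The proof starts from a background that is itself a branching population, whose positive weights dominate the negative ones. The resulting background rates are step functions with values in the multiples of $c\phi(0)$.

**Corollary 2.** *Let $\phi\in C^2[0,T]$ and $\phi\not\equiv0$.*

*(a) $\operatorname{Id}(M,\phi)=\{\phi\}$ for every $M$ satisfying (H1) if and only if $\phi(0)=0$.*

*(b) If $\phi$ is not exponential, then for every such $M$ there is $c_*>0$ with $\operatorname{Id}(M,\phi)\subset\{c\phi:c\ge c_*\}$.*

For smooth kernels, what is identified under every background can thus be summarized as follows.

| Kernel | Presence of triggering | Strength of triggering |
|---|---|---|
| $\phi(0)=0$ | identified | identified |
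| $\phi(0)>0$, not exponential | identified | not identified, but bounded away from zero |
| $ae^{-bt}$ with $b\ge0$ | not identified | not identified |

### 4.3 Bounded Backgrounds

The backgrounds constructed for Theorem 2 are unbounded. Gajardo and Müller (2020) assume that the latent intensities are bounded above and away from zero, which suggests the following condition.

- **(H3)** Almost surely, $M$ has a density with values in a fixed interval $[\mu_-,\mu_+]\subset(0,\infty)$.

**Theorem 3.** *Suppose that (H3) holds and that $\phi$ is continuous, strictly positive on $[0,T]$ and not exponential. Then $\operatorname{Id}(M,\phi)=\{\phi\}$.*

Condition (H3) is imposed only on the true background. Competing backgrounds remain arbitrary, so the conclusion does not come from excluding alternatives by assumption.

## 5. Applications to Point Process Regression

Suppose that, given a covariate $X=x$, the response has law $\mathcal H(M_x,\phi)$. For aftershocks, $x$ is the magnitude of the mainshock. The measure $M_x$ contains its direct aftershocks and any unobserved tectonic activity, and $\phi(t)=a(1+t/t_0)^{-q}$ is the Omori kernel.

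By Theorem 1, an ETAS response of this kind has no latent Cox intensity, however $M_x$ varies between replicates. Fitted regression curves remain descriptive summaries, but they cannot be read as conditional barycenters of such intensities.

The background provides an alternative target. Let $\kappa\equiv1$. For $0\le f\le e^{-\Phi(T)}$, formula (1) with $h=fe^{K(1-f)}$ gives $\mathbb Ee^{-\langle1-f,M_x\rangle}$. Hence $\phi$ and the law of $N$ determine the law of $M_x$. Its conditional Fréchet mean is therefore identified under Theorem 3, and also whenever $\phi(0)=0$.

Some restriction is necessary. In the Omori example of Theorem 2(ii), the fraction of triggered events is $c\int\phi$. No estimator of this fraction is consistent for all stationary ergodic backgrounds, either from replicates or from one arbitrarily long record.

## 6. Conclusions

Under unrestricted heterogeneity, the presence of triggering and its strength are separate identification problems. Presence is identified for every non-exponential kernel. For smooth kernels, strength is identified under every background exactly when triggering starts from zero.

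These are results on identification, and no rates of estimation are claimed. We have not determined how wide the interval in Theorem 2 can be, or whether strength is identified for singular kernels or random productivities. On a finite window, Theorem 1 also leaves growing exponential kernels undecided.

## Appendix A

### A.1 Proofs of Results in Section 3

**Proof of Lemma 1.** For $z\in[0,1]$, the map $v\mapsto z\theta\,\ell(K(1+v))$ is a contraction on the bounded nonnegative functions, in the weighted norm. Let $v_z$ be its fixed point. The map is holomorphic on the bounded complex functions with $\inf\operatorname{Re}v>-1$, and its derivative is dominated by a multiple of $K$. By the implicit function theorem, $v_z$ extends holomorphically to a neighborhood of $[0,1]$. So does (2), whose integrand is bounded when $\operatorname{Re}w\ge0$.

For small $z<0$, the function $w=1+v_z$ solves the equation in (1) on $(s,T]$, with $h=-z\theta\in[0,1]$. Given $M$ and the events and productivities up to time $s$, the later events form a Hawkes process with background $M+\sum_{t_i\le s}\kappa_i\phi(\cdot-t_i)$. Thus (2) equals

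$$k!\,\mathbb E\Big[1\{N[0,s]=k\}\prod_{t_i\le s}g(t_i)\prod_{t_i>s}h(t_i)\Big].$$

This depends only on the law of $N$, and hence so does its continuation to $z=1$. Formula (3) is (2) for the zero kernel. ∎

Write $\mathcal L(v)=\mathbb Ee^{-\langle1+v,M\rangle}$, which equals $S_0(g,\theta[v])$.

**Lemma S.1.** *Let $G=g\,\ell(K(1+v))$ and $S_k=S_k(g,\theta[v])$, with $k\ge1$.*

*(a) $\mathbb E[\langle G,M\rangle^ke^{-\langle1+v,M\rangle}]\le S_k\le k!\sup_I(ge^{-Kv})^k$.*

*(b) There is a measure $\pi_M$ on $I^k$, not depending on $g$ or $v$, with mass at most $C_k(1+|M|)^k$, such that whenever $Kv\ge1$ on $I$,*

$$S_k\le C_k\,\mathbb E\Big[e^{-\langle1+v,M\rangle}\int\prod_iG(t_i)\,d\pi_M\Big].$$

*(c) For some constant $R$, $\mathcal L(v)\ge\frac12e^{-R(1+\|v\|)}$. Moreover,*

$$\mathbb E[(1+|M|)^ke^{-\langle1+v,M\rangle}]\le C_k(1+\|v\|)^k\mathcal L(v).$$

**Proof.** The upper bound in (a) follows from (2), since $\kappa_i\ge1$ and $w\ge v$.

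For the other bounds, sum over the possible family relations among the $k$ early events. These are the rooted forests $F$ on $\{1,\dots,k\}$. Let $d_i$ be the number of children of $i$ and put $\ell_d(y)=\mathbb E\kappa^de^{-\kappa y}$. Including the probability that no other event occurs in $[0,s]$, we obtain

$$S_k=\mathbb E\Big[e^{-\langle1+v,M\rangle}\sum_F\int\prod_ig(t_i)\,\ell_{d_i}\big(K(1+v)(t_i)\big)\prod_{i\text{ root}}M(dt_i)\prod_{i\to j}\phi(t_j-t_i)\,dt_j\Big].$$

The forest without edges gives the lower bound in (a). The ratio $\ell_d/\ell$ is nonincreasing and hence bounded on $[1,\infty)$, which gives (b).

For (c), choose $R$ with $\mathbb P(|M|\le R)\ge1/2$. This gives the first bound. On the event $|M|>2R(1+\|v\|)$ we have $(1+|M|)^ke^{-|M|}\le C_ke^{-R(1+\|v\|)}\le2C_k\mathcal L(v)$. On its complement, bound $(1+|M|)^k$ directly. ∎

**Lemma S.2.** *Weak limits of Cox laws on a compact interval are Cox laws. If the background events of a branching model form a Cox process, and each event triggers a Poisson number of events with mean at most $\epsilon$, then the law of $N$ is within $\mathbb E\min(1,\epsilon N[0,T])$ of a Cox law in total variation.*

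**Proof.** Tightness of the counts implies tightness of the total masses of the directing measures. Pass to a weakly convergent subsequence in $\mathbb E\prod h(t_i)=\mathbb Ee^{-\langle1-h,\Lambda\rangle}$, with $h$ continuous. For the second statement, the expression bounds the probability that any background event triggers another event. ∎

### A.2 Proofs of Results in Section 4.1

We begin with two auxiliary lemmas. For the first, suppose that $\mathcal H(M,\phi)$ is a Cox law and $\Phi(t)>0$ for all $t>0$. Fix $s<L<T$ and an interval $I\subset[0,s)$ such that

$$M(I)\ge m_0>0\ \text{ almost surely},\qquad \inf_IK1_{(s,T]}>0.\tag{4}$$

For large $B$, put

$$v_0=B^61_{(s,T]},\qquad y_0=K(1+v_0),\qquad \vartheta=\theta[v_0],\qquad g=1_I/\ell(y_0),$$

and define $\Sigma_k(f)=S_k(g,\vartheta e^{Bf})/\mathcal L(v_0)$. The symbol $\mathsf E$ denotes expectation over auxiliary randomness, independent of the point process.

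**Lemma S.3.** *For each $B$, let $(u,f)$ be a random pair of functions that takes finitely many values and vanishes off $(s,L]$. Suppose that, uniformly over these values,*

$$\|u\|=O(B^3),\qquad \|Ku\|=O(1),\qquad \sup_{(s,L]}|f-Ku|=o(1).$$

*There is a constant $C$, not depending on $k$, such that for each $k\ge1$ and all sufficiently large $B$,*

$$\exp\Big(-CB-kB\sup_I\mathsf E\,Ku\Big)\le\mathsf E\,\Sigma_k(f)\le e^{CB}\sup_I\big(\mathsf Ee^{-2kBKu}\big)^{1/2}.$$

**Proof.** By (H2), $-\ell'(y)/\ell(y)\to1$ as $y\to\infty$. On $I\cup(s,L]$, $y_0$ is at least a constant multiple of $B^6$. Consider $v=v_0+B(x1_{(s,T]}+ju)$ with $x$ and $j$ bounded. Then

$$\theta[v]=\vartheta\exp\{B(xK1+jKu)+o(B)\}\quad\text{on }(s,L],\tag{5}$$

and $K1\ge\Phi(T-L)>0$ there. On $(L,T]$, $\theta[v]$ does not depend on $u$ and increases with $x$.

Set $v_\pm=v_0+B(\pm k^{-1}1_{(s,T]}+u)$. For large $B$ we obtain $\theta[v_-]\le\vartheta e^{Bf}\le\theta[v_+]$. By (3), $S_k$ decreases in $\theta$, so

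$$S_k(g,\theta[v_+])\le S_k(g,\vartheta e^{Bf})\le S_k(g,\theta[v_-]).$$

The corresponding functions in Lemma S.1 satisfy $G_\pm=\exp\{-BKu+O(B/k)\}$ on $I$, with an implied constant that does not depend on $k$.

Next we show that

$$\mathcal L\big(v_0+j(v_\pm-v_0)\big)\le e^{CB}\mathcal L(v_0),\qquad |j|\le2.\tag{6}$$

By (5) and the monotonicity of $S_0$, the left side is at most $\mathcal L(v_0-xB1_{(s,T]})$ for a constant $x$ not depending on $k$. The function $\varphi(y)=\log\mathcal L(y1_{(s,T]})$ is convex and nonpositive. Therefore $\varphi(B^6)-\varphi(B^6-xB)\ge\varphi(xB)\ge-CB$, by Lemma S.1(c). This proves (6).

Let $\mathbb E_Q$ denote expectation under the law of $M$ reweighted by $e^{-\langle1+v_0,M\rangle}/\mathcal L(v_0)$. By Lemma S.1(a), condition (4) and Jensen's inequality,

$$\mathsf E\,\Sigma_k(f)\ge m_0^k\exp\Big\{k\inf_I\mathsf E\log G_+-\mathsf E\,\mathbb E_Q\langle v_+-v_0,M\rangle\Big\}.$$

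By Jensen's inequality again and (6),

$$\mathbb E_Q\langle v_+-v_0,M\rangle\le\log\{\mathcal L(2v_0-v_+)/\mathcal L(v_0)\}\le CB.$$

The lower bound follows.

For the upper bound, Lemma S.1(b) and the Cauchy–Schwarz and Hölder inequalities give

$$\mathsf E\,\Sigma_k(f)\le C_k\Big(\mathsf E\frac{\mathcal L(2v_--v_0)}{\mathcal L(v_0)}\Big)^{1/2}\big(\mathbb E_Q(1+|M|)^{2k}\big)^{1/2}\sup_I\big(\mathsf E\,G_-^{2k}\big)^{1/2}.$$

The first factor is controlled by (6). The second is polynomial in $B$ by Lemma S.1(c). ∎

**Lemma S.4.** *Suppose that (H1) holds and $\mathcal H(M,\phi)$ is a Cox law. Let $r\in(0,T)$ lie in the support of $\phi(t)\,dt$, and let $I=(r-2\epsilon,r+2\epsilon]$ with $\epsilon$ small. There is a background $M'$ such that $\mathcal H(M',\phi)$ is a Cox law and $M'(I)$ is bounded below by a positive constant.*

**Proof.** Take $3\epsilon<r$ and put $r_0=r-2\epsilon$. Condition on $\{N[0,\epsilon]\ge1\}$ and delete all events in $[0,r_0]$. The result is still a Cox process, since disjoint windows are independent given the directing measure. It is also a Hawkes process whose background $M'$ is the restriction of $M+\sum_{t_i\le r_0}\kappa_i\phi(\cdot-t_i)$ to $(r_0,T]$. Finally, $M'(I)\ge\int_{r-\epsilon}^{r+\epsilon}\phi>0$. ∎

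**Proof of Theorem 1.** Assume that $\phi$ is not almost everywhere zero.

*Step 1: $\Phi(t)>0$ for all $t>0$.* Otherwise the support of $\phi$ has a left endpoint $d>0$. Choose $\epsilon$ with $2\epsilon<\min(d,T-d)$, and take $s=\epsilon$, $I=[0,\epsilon]$ and $v=B1_{(d,d+2\epsilon]}$.

On the support of $v$ we have $Kv=0$, so $\|\theta[v]\|=O(B)$. By (H1), there is $R$ with $\mathbb P(\Lambda(I)\ge1/R,\ |\Lambda|\le R)>0$. Thus (3) gives $S_k(1_I,\theta[v])\ge c_ke^{-CB}$, with $c_k>0$ and $C$ not depending on $k$. On $I$ we have $Kv\ge B\Phi(d+\epsilon)$, so Lemma S.1(a) gives $S_k\le k!\,e^{-kB\Phi(d+\epsilon)}$. For large $k$, these bounds are incompatible as $B\to\infty$.

It follows that the support of $\phi$ contains arbitrarily small $r>0$.

*Step 2: domination.* Let $0<\sigma<L<T$, and let $u$ be bounded and vanish off $(\sigma,L]$. We claim that

$$Ku\ge0\text{ on }[\sigma,L]\quad\Longrightarrow\quad Ku(0)\ge0.\tag{7}$$

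Suppose not. Translate $u$ to the right by a point $r\in(0,T-L)$ of the support of $\phi$, and put $s=\sigma+r$. Now $Ku(r)<0$. By continuity and Lemma S.4, we may assume that (4) holds on an interval $I\ni r$ with $\sup_IKu<0$.

Take $f=1_{(s,T]}Ku\ge0$. By (3), $\Sigma_k(f)\le\Sigma_k(0)$. Lemma S.3, with $L+r$ in place of $L$, applies to $(u,f)$ and to $(0,0)$. It gives $-k\sup_IKu\le2C$ for every $k$, which is impossible.

*Step 3: balayage.* Fix $L<L'<T$ and put $C_0=\Phi(T)/\Phi(L'-L)\ge1$. For $u$ as in Step 2, let $m=\max_{[\sigma,L]}(Ku)^+$. Applying (7) on $(\sigma,L']$ to $m1_{(\sigma,L']}/\Phi(L'-L)-u$ gives $Ku(0)\le C_0m$.

By the Hahn–Banach and Riesz theorems, there is a positive measure $\beta_\sigma$ on $[\sigma,L]$, of mass at most $C_0$, with $Ku(0)=\int Ku\,d\beta_\sigma$ for all such $u$. Equivalently, with $\phi_\sigma=\phi1_{(0,\sigma]}$,

$$\phi-\phi*\beta_\sigma=\phi_\sigma\quad\text{almost everywhere on }(-\infty,L).\tag{8}$$

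Taking $\sigma=x$ and integrating over $(x,x+\eta)$ gives

$$\Phi(x+\eta)-\Phi(x)\le C_0\Phi(\eta),\qquad 0\le x<x+\eta\le L.\tag{9}$$

Convolution is commutative, so (8) also gives

$$\phi_\eta*\beta_\sigma=\phi_\sigma*\beta_\eta\quad\text{almost everywhere on }(\max(\sigma,\eta),L).\tag{10}$$

Let $\eta<\epsilon<L/2$. Integrating (10) with $\sigma=\epsilon$ over $(\epsilon,L)$ yields $\Phi(\epsilon)\beta_\eta([\epsilon,L-\epsilon])\le C_0\Phi(\eta)$.

Now suppose that $\sigma+\epsilon\le x$ and $x+2\eta\le L-\epsilon$, and integrate (10) over $[x,x+2\eta]$. The left side is at least $\Phi(\eta)\beta_\sigma([x,x+\eta])$. By (9), the right side is at most $2C_0\Phi(\eta)\beta_\eta([\epsilon,L-\epsilon])$. Hence

$$\beta_\sigma([x,x+\eta])\le2C_0^2\,\Phi(\eta)/\Phi(\epsilon).\tag{11}$$

*Step 4: $\beta_\sigma((\sigma,L))=0$.* Suppose not. Choose a Lipschitz function with values in $[0,1]$, compact support in $(\sigma,L)$ and integral $\gamma>0$ under $\beta_\sigma$. Translate it by a small $r>0$ in the support of $\phi$. Call the translate $\chi$, and arrange that its support $J$ lies in $(s,L)$, where $s=\sigma+r$.

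For $0\le t<s$, put $\Pi_tf=\int f(t+x)\,\beta_{s-t}(dx)$. Then $\Pi_r\chi=\gamma$. For bounded $u$ vanishing off $(s,L]$ we have $Ku(t)=\Pi_t(Ku)$, where $Ku$ is zero beyond $L$.

For a Lipschitz function $f$ supported in $J$ and small $\eta$, define

$$u_f(t)=\frac{1_{(s,L]}(t)}{\Phi(\eta)}\Big\{f(t)-\int f(t+x)\,\beta_\eta(dx)\Big\}.$$

By (8), $Ku_f(t)=\Phi(\eta)^{-1}\int_0^\eta\phi(x)f(t+x)\,dx$ for $t\ge s$. Consequently

$$\sup_{t\ge s}|Ku_f(t)-f(t)|\le\eta\operatorname{Lip}f,\qquad \sup_{t<s}|Ku_f(t)-\Pi_tf|\le C_0\eta\operatorname{Lip}f.\tag{12}$$

In particular, $t\mapsto\Pi_t\chi$ is a uniform limit of continuous functions, and $Ku_\chi(r)>0$ for small $\eta$. By Lemma S.4, we may assume that (4) holds on an interval $I\ni r$ on which $0.9\gamma\le\Pi_t\chi\le1.1\gamma$.

Choose $\delta$ with $\Phi(\delta)=B^{-2}$, and put $\eta=\delta/B$. Then $\delta\to0$, and (9) gives $1/\Phi(\eta)=O(B^3)$. Let $\xi$ be the piecewise linear interpolation of independent Bernoulli$(1/2)$ variables on the grid $\delta\mathbb Z$. Let $\xi'$ be an independent copy, and set

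$$f=\chi\xi,\qquad f^*=\chi\max(\xi,\xi').$$

Both functions have Lipschitz constant $O(1/\delta)$. By (12), the pairs $(u_f,f)$ and $(u_{f^*},f^*)$ satisfy the hypotheses of Lemma S.3.

At every point, one of the two interpolation weights is at least $1/2$. Jensen's inequality therefore gives $\mathsf E|\xi-\xi'|\ge1/4$, so that

$$\mathsf Ef=\chi/2,\qquad \mathsf Ef^*\ge5\chi/8.$$

Changing the two variables at the $j$th grid point changes $\Pi_tf^*$ by at most $d_j=\Pi_t1_{J\cap[(j-1)\delta,(j+1)\delta]}$. By (11), $d_j=O(B^{-2})$ uniformly for $t\in I$, and $\sum_jd_j\le3C_0$. The bounded differences inequality (McDiarmid, 1989) bounds the centered moment generating function by $\exp(\lambda^2\sum_jd_j^2/8)$. With $\lambda=-4kB$, this is bounded as $B\to\infty$. Lemma S.3 and (12) now give, for each $k$,

$$\big(\mathsf E\,\Sigma_k(f)\big)^2\ge e^{-2CB-1.1k\gamma B-O(1)},\qquad \mathsf E\,\Sigma_{2k}(f^*)\le e^{CB-1.125k\gamma B+O(1)}.\tag{13}$$

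On the other hand, reweight the law of $\Lambda$ by $e^{-\langle1+\vartheta,\Lambda\rangle}/\mathcal L(v_0)$. By (3) this is a probability law, under which $\mathsf E\,\Sigma_k(f)$ is the mean of

$$\langle g,\Lambda\rangle^kW,\qquad W=\mathsf E\exp\{-\langle\vartheta(e^{Bf}-1),\Lambda\rangle\}.$$

Since $(e^{B\chi\xi}-1)+(e^{B\chi\xi'}-1)\ge e^{Bf^*}-1$, we have $W^2\le\mathsf E\exp\{-\langle\vartheta(e^{Bf^*}-1),\Lambda\rangle\}$. The Cauchy–Schwarz inequality yields

$$\big(\mathsf E\,\Sigma_k(f)\big)^2\le\mathsf E\,\Sigma_{2k}(f^*).$$

Together with (13), this gives $0.025k\gamma\le3C$ for every $k$, a contradiction.

*Step 5: lack of memory.* Put $\rho(\sigma)=\beta_\sigma(\{\sigma\})$. By Step 4 and (8),

$$\Phi(\sigma+x)=\Phi(\sigma)+\rho(\sigma)\Phi(x),\qquad \sigma+x<L.$$

Interchanging $\sigma$ and $x$ shows that $(1-\rho)/\Phi$ is a constant $\omega$. If $\omega=0$, then $\Phi$ is additive. Otherwise $1-\omega\Phi$ is multiplicative. Since $\Phi$ is continuous, in both cases $\phi$ is exponential on $(0,L)$. Let $L\uparrow T$. ∎

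**Proof of Corollary 1.** Necessity follows from Theorem 1, applied to every window. Sufficiency is the representation in *When is a Hawkes process a Cox process?* (2026, Proposition 2.1). We recall the computation.

Let $\phi=ae^{-bt}$, let the background rate be a constant $\mu$, and put $u=(e^{Kw}-1)/a$. Then (1) becomes

$$-u'=1-h-\psi(u),\qquad \psi(u)=\tfrac ba(1+au)\log(1+au)-au,$$

and $\mu\int w=(\mu b/a)\int\log(1+au)$. Thus (1) is the Laplace functional, at $1-h$, of a stationary continuous-state branching process with branching mechanism $\psi$ and immigration mechanism $(\mu b/a)\log(1+au)$. That process directs $N$. On $[0,T]$ the same computation applies for all $b\ge0$, with an initial gamma law of shape $\mu/a$ and scale $a$. ∎

### A.3 Proofs of Results in Section 4.2

**Proof of Proposition 1.** Let $\mathcal H(M,\phi)=\mathcal H(\tilde M,\tilde\phi)$. Choose $\epsilon_j\to0$ and $B_j$ with $B_j\epsilon_j\to\infty$. On a window $[0,t]$, take $\theta_j=B_j1_{(t-\epsilon_j,t]}$, and let $v_j,\tilde v_j$ be the solutions for the two kernels.

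Changing $t$ only translates these functions, so their integrals $m_j,\tilde m_j$ do not depend on $t$. The bound $m_j\ge B_j\epsilon_je^{-\|\phi\|(T+m_j)}$ shows that $m_j\to\infty$. Pass to a subsequence along which $m_j/(m_j+\tilde m_j)\to\alpha$.

Fix $t_0\in(0,T)$ and a small $\epsilon>0$. Take $s=\epsilon$, $I=[0,\epsilon]$, $g=1_I$ and $t\in[t_0,t_0+\epsilon]$. Let $\phi_-$ be the minimum of $\phi$, and $\tilde\phi_+$ the maximum of $\tilde\phi$, on $[t_0-2\epsilon,t_0+\epsilon]$. Lemmas 1 and S.1(a) give, for large $j$,

$$e^{-k(T\|\tilde\phi\|+\tilde m_j\tilde\phi_+)}\,\mathbb E\big[\tilde M(I)^ke^{-\langle1+\tilde v_j,\tilde M\rangle}\big]\le k!\,e^{-km_j\phi_-}.$$

By (H1), the event $\{\tilde M(I)\ge1/R,\ |\tilde M|\le R\}$ has positive probability for some $R$. On this event, the average of $\langle\tilde v_j,\tilde M\rangle$ over $t$ is at most $R\tilde m_j/\epsilon$. Averaging over $t$ and using Jensen's inequality gives

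$$km_j\phi_-\le k\tilde m_j\tilde\phi_++R\tilde m_j/\epsilon+C_k.$$

Divide by $k(m_j+\tilde m_j)$, and let $j\to\infty$, then $k\to\infty$, then $\epsilon\to0$. This gives $\alpha\phi(t_0)\le(1-\alpha)\tilde\phi(t_0)$. By symmetry, $\alpha\phi=(1-\alpha)\tilde\phi$. Since $\phi\not\equiv0$, we have $\alpha<1$, and $\tilde\phi$ is a multiple of $\phi$.

If $\phi(0)=0$, then also $\tilde\phi(0)=0$. We can then choose $B_j$ so that, in addition, $B_j\epsilon_j\max_{[0,\epsilon_j]}(\phi+\tilde\phi)\to0$. In that case $v_j/\theta_j\to1$ and $\tilde v_j/\theta_j\to1$ uniformly on $(t-\epsilon_j,t]$, so $\alpha=1/2$. ∎

**Proof of Theorem 2.** By rescaling time, assume $\phi(0)=1$. Put $b=-\phi'(0)$ and $\gamma=b-1$. We treat both parts together. In part (ii), $t$ ranges over $\mathbb R$, $T=\infty$, and terminal conditions are omitted.

*Step 1: inverting $K$.* There is an integrable function $\nu$ with

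$$\phi'=-b\phi+\nu*\phi.\tag{14}$$

In (i), solve the Volterra equation $\nu+\nu*\phi'=\phi''+b\phi'$ and integrate.

In (ii), the Laplace transform $\hat\phi$ is a Stieltjes function, so $1/\hat\phi$ is a complete Bernstein function (Schilling, Song and Vondraček, 2012, Theorem 7.3). Thus

$$1/\hat\phi(\lambda)=1/\hat\phi(0)+\lambda+\int_0^\infty(1-e^{-\lambda x})\nu(x)\,dx,\qquad \nu\ge0.$$

Letting $\lambda\to\infty$ gives $\int\nu=b-1/\hat\phi(0)<\gamma$, and (14) follows.

Write $\nu\star f(t)=\int_t^T\nu(x-t)f(x)\,dx$. If $f$ is bounded and vanishes after a finite time, then by (14), $y=Kf$ is the unique solution of

$$-y'=f-by+\nu\star y\tag{15}$$

that vanishes from that time on.

*Step 2: two systems of equations.* Set $A=4+4|b|+4\|\nu\|_1$. Let $p=1-c$ with $|p|\le p_0\le1/2$, and put $r=(b-\nu\star1)\log(1/c)$. Then $|r-p|\le Ap_0/2$.

For a bounded input $w\ge0$, the first system is

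$$-Z'=-(w+\gamma)Z+F_Z,\qquad Z(T)=Ap_0,\tag{16}$$

where

$$F_Z=(1+AZ)(Ap_0+|\nu|\star U)+AZU,\qquad U=\frac Z{1-Z}.$$

It does not involve $c$. For a bounded input $\omega\ge0$, the second system is

$$\begin{aligned}-Y'&=-(\omega+\gamma+r)Y+F_Y,& Y(T)&=p,\\ -V'&=-(\omega+\gamma+r)V+F_V,& V(T)&=cAp_0,\end{aligned}\tag{17}$$

where

$$\begin{aligned}F_Y&=r-p+bH+(1-Y)\,\nu\star D,\\ F_V&=V(bD-\nu\star D)+(1-Y+AV)(Ap_0+|\nu|\star\tilde U)+AV\tilde U,\end{aligned}$$

and

$$D=\sum_{j\ge1}\frac{Y^j}j,\qquad H=Y-(1-Y)D=\sum_{j\ge2}\frac{Y^j}{j(j-1)},\qquad \tilde U=\frac V{1-Y-V}.$$

*Step 3: solving the systems in an algebra of measures.* Let $\mathcal X$ be the set of nonnegative integer-valued step functions with bounded support, under addition. Consider the signed measures on $\mathcal X$ with finite norm

$$\|\mathbf m\|_*=\int e^{\eta\int x}\,|\mathbf m|(dx),$$

where $\eta>0$ is small. They form a commutative Banach algebra under convolution, with $|\mathbf m\mathbf m'|\le|\mathbf m||\mathbf m'|$. For $w\ge0$, the transform $\mathbf m\mapsto\int e^{-\langle w,x\rangle}\mathbf m(dx)$ is multiplicative and has norm at most one.

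Let $\mathbf e_{t,t'}$ be the unit mass at $1_{[t,t')}$. Its transform is $\exp(-\int_t^{t'}w)$. We solve (16) in the form

$$\mathbf Z(t)=Ap_0e^{-\gamma(T-t)}\mathbf e_{t,T}+\int_t^Te^{-\gamma(t'-t)}\mathbf e_{t,t'}\,\mathbf F_Z(t')\,dt',$$

among measurable families of measures with bounded norm. Here $\mathbf F_Z$ is the power series $F_Z$ evaluated at $\mathbf Z$, and integrals are taken setwise. We write (17) in the same way, with the positive weight $\exp\{-\int_t^{t'}(\gamma+r)\}$.

Each of $F_Z,F_Y,F_V$ consists of a constant of order $p_0$, a linear term, and terms of order at least two. Up to coefficients of order $p_0$, the linear terms are $|\nu|\star Z$, $\nu\star Y$ and $|\nu|\star V$. The linear parts of the integral equations are therefore strict contractions for small $p_0$. In (i), this holds in the supremum norm with weight $e^{-\lambda(T-t)}$ and $\lambda$ large. In (ii), it holds in the supremum norm once $\int\nu<\gamma-\eta$.

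Hence, for small $p_0$, both systems are contractions on a ball whose radius does not depend on $p_0$. Their fixed points have norm $O(p_0)$. The same estimates give uniqueness in that ball for the scalar systems. So the transforms of $\mathbf Z$ at $w$, and of $(\mathbf Y,\mathbf V)$ at $\omega$, are the unique small solutions of (16) and (17).

*Step 4: positivity.* All coefficients of $F_Z$ are nonnegative. Iterating from zero gives $\mathbf Z\ge0$ and $\mathbf U\ge0$.

For the second system, we show that the iteration preserves the closed cone $2|\mathbf Y|\le\mathbf V$. In this cone $\mathbf Y+\mathbf V\ge|\mathbf Y|$, so

$$\tilde{\mathbf U}=\mathbf V\sum_{j\ge0}(\mathbf Y+\mathbf V)^j\ge2\sum_{j\ge1}|\mathbf Y|^j.$$

It follows that $2|\mathbf D|\le\tilde{\mathbf U}$ and $4|\mathbf H|\le\mathbf V\tilde{\mathbf U}$. Therefore

$$\begin{aligned}2|\mathbf F_Y|&\le Ap_0+\tfrac12|b|\,\mathbf V\tilde{\mathbf U}+(1+\tfrac12\mathbf V)\,|\nu|\star\tilde{\mathbf U},\\ \mathbf F_V&\ge Ap_0+(A-\tfrac12|b|)\,\mathbf V\tilde{\mathbf U}+(1+(A-1)\mathbf V)\,|\nu|\star\tilde{\mathbf U}.\end{aligned}$$

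Thus $2|\mathbf F_Y|\le\mathbf F_V$. The terminal values satisfy $2|p|\le cAp_0$, and the two equations have the same positive weights. The cone is preserved, and hence $\tilde{\mathbf U}\ge0$ at the fixed point.

*Step 5: matching the inputs.* Let $h$ take values in $[0,1]$ and equal one outside a bounded interval. Let $\tilde w$ solve (1) for the kernel $c\phi$. Put $\omega=c\tilde w$, so that $1-\tilde w=he^{-K\omega}$. Let $(Y,V)$ be the small solution of (17), and define

$$\delta=\log\frac{1-Y}c,\qquad w=\frac{p-Y+\omega}{1-Y},\qquad Z=\frac V{1-Y}.$$

In (i), $\delta(T)=0$. In (ii), uniqueness gives $Y=p$ to the right of the support of $1-h$, so $\delta$ and $w$ vanish there. We have

$$b\delta-\nu\star\delta=r-bD+\nu\star D,\qquad (1-Y)(w-\omega)=p-Y+\omega Y.$$

With these identities, the equation for $Y$ is equivalent to

$$-\delta'=w-\omega-b\delta+\nu\star\delta.\tag{18}$$

By (15), $\delta=K(w-\omega)$. Hence $1-w=(1-\tilde w)e^{-\delta}=he^{-Kw}$. So $w$ is the solution of (1) for the kernel $\phi$ and the same $h$, and in particular $w\ge0$.

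Differentiating $V=cZe^\delta$ and using (18) shows that the equation for $V$ is equivalent to (16). Thus $Z$ is the small solution of (16), and

$$U=\frac Z{1-Z}=\frac V{1-Y-V}=\tilde U.\tag{19}$$

*Step 6: the backgrounds.* Let $\{x_j\}$ and $\{\tilde x_j\}$ be Poisson processes on $\mathcal X$ with mean measures $\int\mathbf U(t)\,dt$ and $\int\tilde{\mathbf U}(t)\,dt$. These are positive by Step 4. Define

$$M(dt)=\sum_jx_j(t)\,dt,\qquad \tilde M(dt)=c\sum_j\tilde x_j(t)\,dt.$$

The law of $M$ does not depend on $c$. It satisfies (H1), because $\mathbf U(t)\ge\mathbf Z(t)$ charges functions that are positive just after $t$. In (ii), uniqueness makes the solutions covariant under translation. Both backgrounds are then stationary Poisson shot-noise processes and hence ergodic. Their mean rates are finite by the choice of norm, and $c\int\phi<1$ for small $p_0$.

Write $U_h$ for the common function in (19). The exponential formula for Poisson processes gives

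$$\mathbb Ee^{-\langle w,M\rangle}=\exp\int\{U_h(t)-U_1(t)\}\,dt=\mathbb Ee^{-\langle\tilde w,\tilde M\rangle}.$$

By (1), the two point processes have the same law. ∎

**Proof of Corollary 2.** Part (a) follows from Proposition 1 and Theorem 2(i). For (b), suppose that $c_j\phi\in\operatorname{Id}(M,\phi)$ with $c_j\to0$. By Lemma S.2, $\mathcal H(M,\phi)$ is a limit of Cox laws and hence a Cox law. This contradicts Theorem 1. ∎

### A.4 Proof of Results in Section 4.3

**Proof of Theorem 3.** By Proposition 1 and Theorem 1, any other representation is $\mathcal H(\tilde M,c\phi)$ with $c>0$. Let $a_-$ and $a_+$ be the minimum and maximum of $\phi$ on $[0,\epsilon]$.

In the true model, $N[0,\epsilon]$ is dominated by a linear birth process with birth rate $a_+$ and immigration rate $\mu_+$. Its law is negative binomial with ratio $1-e^{-a_+\epsilon}$. In the second model, a background event occurs in $[0,\epsilon^2]$ with positive probability. The size of its family at time $\epsilon$ dominates a geometric variable with ratio $1-e^{-ca_-(\epsilon-\epsilon^2)}$. Comparing tails and letting $\epsilon\to0$ gives $c\le1$.

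Suppose that $c<1$. Choose $\epsilon$ so small that $ca_+<a_-$, and put $s=T-\epsilon$. For large $B$, define

$$u=1_{[0,s]}+B1_{(s,T]},\qquad h_0=ue^{-K(u-1)}.$$

Then $ca_+\int_s^Th_0\le ca_+B/\{a_-(B-1)\}$, which stays below a constant less than one. On $[0,s]$ we have $h_0\le\zeta:=e^{-(B-1)\epsilon\min\phi}$.

For the kernel $\phi$, the expected product of $h_0$ over the family of an event at $t$ is the minimal nonnegative solution of $\Psi=h_0e^{K(\Psi-1)}$. By uniqueness of bounded solutions, it equals $u$. Let $\tilde u$ be the corresponding minimal solution for $c\phi$. For large $B$, the function

$$\bar u(t)=\frac{h_0(t)}{1-ca_+\int_t^Th_0}\ \text{ on }(s,T],\qquad \bar u(t)=\sqrt\zeta\ \text{ on }[0,s]$$

is a supersolution. Indeed, on $(s,T]$ we have $cK\bar u(t)\le-\log(1-ca_+\int_t^Th_0)$, and $\int\bar u$ is bounded uniformly in $B$. Hence $\tilde u$ is bounded, and $\tilde u\le\sqrt\zeta$ on $[0,s]$.

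Reweight the common law of $N$ by $\prod_ih_0(t_i)$. The normalizing constant $\mathbb Ee^{\langle u-1,M\rangle}$ is finite by (H3). In the first representation, the reweighted process is again a branching model. The law of $M$ is reweighted by $e^{\langle u-1,M\rangle}$, background events have mean measure $uM$, and an event at $t$ triggers events with intensity $\phi(x-t)u(x)$. To check this, note that if $\Psi=he^{K(u(\Psi-1))}$, then $u\Psi=hh_0e^{K(u\Psi-1)}$. The same description holds in the second representation, with $\tilde M$, $c\phi$ and $\tilde u$.

Now restrict to $[0,s]$, where $u=1$. By the first representation, the law is $\mathcal H(M_B,\phi)$ for a background satisfying (H3). In particular, its mean count is bounded in $B$. By the second representation and Lemma S.2, this law is within $O(\sqrt\zeta)$ of a Cox law.

Along a subsequence, $M_B$ converges weakly to a background $M_\infty$ satisfying (H3). Formula (1), with $h$ continuous, gives $\mathcal H(M_B,\phi)\to\mathcal H(M_\infty,\phi)$. The limit is a Cox law by Lemma S.2. By Theorem 1, $\phi$ is exponential on $(0,T-\epsilon)$. Since $\epsilon$ can be arbitrarily small, this contradicts the hypothesis. ∎
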